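\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Cohomology of splitting algebras]{Splitting Algebras: A Short Calculation of the Cohomology Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_\Gamma$ be the splitting algebra of a finite ranked poset $\Gamma$, and let $A'_\Gamma$ be its associated graded algebra for the rank filtration. Shelton expressed the cohomology of $A'_\Gamma$ in terms of order complexes, using the basis theorem of Gelfand, Retakh, Serconek and Wilson. We give a short proof that starts from the definition of $A_\Gamma$ and assumes neither result. The basis comes from a unitriangularity argument about linear recurrences. The cohomology is then read off from a subcomplex of the bar complex, which also carries the product.
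\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is a field, and simplicial homology and cohomology have coefficients in $\F$.

To a finite ranked poset $\Gamma$ with least element $*$, Gelfand, Retakh, Serconek and Wilson \cite{GRSW} attached a graded algebra $A_\Gamma$, now called its {\it splitting algebra}. The ranks of the elements of $\Gamma$ filter $A_\Gamma$, and $A'_\Gamma$ denotes the associated graded algebra. Both algebras are defined in Section \ref{prelim}. For $b\in\Gamma$ and $1\le q\le \rk(b)$, put
$$\Gamma_{b,q}=\{a\in\Gamma \mid *<a<b,\ \rk(b)-\rk(a)\le q-1\},$$
and let $\Delta(\Gamma_{b,q})$ be the order complex of this poset. Our purpose is to give a simple proof of the main theorem of Shelton's paper \cite{Sh}.

\begin{thm}\label{intro1}
Let $\Gamma$ be a finite ranked poset. For all $p,q\ge1$,
$$\Tor^{A'_\Gamma}_{p,q}(\F,\F)\cong\bigoplus_{\rk(b)\ge q}\tilde H_{p-2}(\Delta(\Gamma_{b,q}))$$
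and
$$\Ext_{A'_\Gamma}^{p,q}(\F,\F)\cong\bigoplus_{\rk(b)\ge q}\tilde H^{p-2}(\Delta(\Gamma_{b,q})).$$
\end{thm}

Here $p$ is the homological degree and $q$ the internal degree. The reduced (co)homology of the empty complex is $\F$, placed in degree $-1$. For $p\ge1$ and $q=0$ both $\Tor$ and $\Ext$ vanish, since $A'_\Gamma$ is connected.

The posets $\Gamma_{b,q}$ occur earlier in the Hilbert series formulas of \cite{RSW}. The theorem implies that $A'_\Gamma$ is Koszul exactly when $\Gamma$ is Cohen-Macaulay; see \cite[Section 4]{Sh}, and \cite{KS} for an earlier form of this criterion.

The existing proof of \ref{intro1} has two parts. The first is the basis theorem of \cite{GRSW}. Its proof derives explicit straightening formulas, uses them to define an action of the generators on the span of the proposed basis, and verifies the relations by a long inductive computation. (The generalization in \cite{RW} is proved by reduction to that theorem.) The second part, in \cite{Sh}, builds a complex of free $A'_\Gamma$-modules, checks that its differential squares to zero, and verifies a contracting homotopy in five cases.

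We replace both parts. As in \cite{GRSW}, we prove the basis theorem by letting $A_\Gamma$ act on the span of the proposed basis, but we need no straightening formula. An action amounts to a linear recurrence for each element of $\Gamma$, with solution spaces nested according to the order. Such recurrences exist because one matrix is unitriangular. For the second part no resolution has to be constructed. The order complexes form a subcomplex of the bar complex, and the quotient is acyclic because a bar can be inserted at a fixed place.

The same argument describes the product. The letters $(x,j)$ and the relation $\gtrdot$ in the next statement are defined in \ref{good}, and $d(x,y)=\rk(x)-\rk(y)$.

\begin{thm}\label{intro2}
The algebra $\Ext_{A'_\Gamma}(\F,\F)$ is the cohomology of the differential graded algebra generated by the letters $(x,j)$, of bidegree $(1,j)$, with relations $aa'=0$ unless $a\gtrdot a'$, and with differential
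$$\delta(x,j)=\sum_{y<x,\ d(x,y)<j}(x,d(x,y))\,(y,j-d(x,y)).$$
\end{thm}

Several ideas below are borrowed. The good words and the spanning argument of Section \ref{prelim} are from \cite{GRSW}. The link between divisibility of operator polynomials and inclusion of solution spaces is classical; see \cite{GLR}. The division into free and bound vectors in Section \ref{secbasis} matches the count used for the Hilbert series in \cite[Section 4]{RW}. The small complex of Section \ref{secmain} is Shelton's, and he remarks that his resolution embeds in the bar complex. Filtering a bar complex by word length is Priddy's method \cite{Pr}; compare also \cite{An}. What appears to be new is the construction in Proposition \ref{rec}, together with the observation that Priddy's method applies once all the letters are taken as generators. The only outside fact we use is that the bar complex computes $\Tor$ and its dual computes the $\Ext$ algebra \cite[Chapter 1]{PP}.

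\section{Definitions, preliminaries and good words}\label{prelim}

A finite poset $\Gamma$ with least element $*$ is {\it ranked} if, for each $x$, all maximal chains of $[*,x]$ have the same length $\rk(x)$. We put $\Gamma_+=\Gamma\setminus\{*\}$ and $d(x,y)=\rk(x)-\rk(y)$. An {\it edge} $e=x\to y$ is a pair in which $x$ covers $y$, and its rank is $\rk(x)$. If $x>y$, there is a path of $d(x,y)$ edges from $x$ to $y$. With $t$ a central variable, a path $\pi=(e_1,\dots,e_n)$ gives the noncommutative polynomial
$$P_\pi=(1+e_1t)(1+e_2t)\cdots(1+e_nt).$$

\begin{defn}\label{original}
The {\it splitting algebra} $A=A_\Gamma$ is generated by the edges, in degree $1$, subject to $P_\pi=P_{\pi'}$ whenever the paths $\pi$ and $\pi'$ have the same endpoints. Let $F^mA$ be the span of the products of edges whose ranks add up to at most $m$, and let $A'=A'_\Gamma=\bigoplus_m F^mA/F^{m-1}A$.
\end{defn}

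The polynomial $(s-e_1)\cdots(s-e_n)$ used in \cite{Sh} has the same coefficients as $P_\pi$ up to sign, so it defines the same algebra. Each $F^mA$ is a graded subspace. Hence $A'$ inherits the grading, and $\dim A'_q=\dim A_q<\infty$. The algebra $A'$ is generated by the classes $e'\in F^{\rk(e)}A/F^{\rk(e)-1}A$ of the edges.

\begin{defn}\label{good}
A {\it letter} is a pair $(x,j)$ with $x\in\Gamma_+$ and $1\le j\le\rk(x)$. Its degree is $j$. We write $(x,j)\gtrdot(y,k)$ if $x>y$ and $d(x,y)=j$. In a word $a_1a_2\cdots a_r$ in the letters, the gap between $a_i$ and $a_{i+1}$ is {\it linked} if $a_i\gtrdot a_{i+1}$. A word is {\it good} if none of its gaps is linked. In particular the empty word is good.
\end{defn}

Let $(x,j)$ be a letter and $\pi=(e_1,\dots,e_n)$ a path from $x$ to $*$. The coefficient of $t^j$ in $P_\pi$ is
$$c(x,j)=\sum_{i_1<\dots<i_j}e_{i_1}\cdots e_{i_j}\in A,$$
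and it does not depend on $\pi$. The term $e_1\cdots e_j$ has rank sum $m=n+(n-1)+\dots+(n-j+1)$, and all other terms have smaller rank sum. Let $\langle x,j\rangle$ be the class of $c(x,j)$ in $F^mA/F^{m-1}A$. Since every path can be continued to $*$,
\begin{equation}\label{path}
\langle x,j\rangle=e'_1\cdots e'_j\quad\text{for every path $(e_1,\dots,e_j)$ starting at $x$.}
\end{equation}
For a word $w$, let $c(w)\in A$ and $\langle w\rangle\in A'$ be the corresponding products. Their degree is the sum of the degrees of the letters of $w$.

\begin{lemma}\label{merge}
If $(x,j)\gtrdot(y,k)$, then $\langle x,j\rangle\langle y,k\rangle=\langle x,j+k\rangle$. The elements $\langle w\rangle$, with $w$ good, span $A'$.
\end{lemma}

\begin{proof}
For the first statement, apply \eqref{path} to a path of length $j+k$ that starts at $x$ and passes through $y$. By \eqref{path} with $j=1$, the letters generate $A'$. Merging two letters across a linked gap shortens a word without changing its value in $A'$, and repeating this ends in a good word.
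\end{proof}

\begin{thm}[\cite{GRSW}]\label{basis}
The elements $\langle w\rangle$, with $w$ good, form a basis of $A'$.
\end{thm}

\section{Proof of Theorem \ref{basis} by linear recurrences}\label{secbasis}

In this section $x,y,z$ denote elements of $\Gamma_+$ unless stated otherwise. Let $V$ be the vector space with basis the good words. Let $V_y\subset V$ be the span of the good words that begin with a letter $(y,k)$, for some $k$.

Suppose that $\rk(x)=n$ and that operators $p_{x,1},\dots,p_{x,n}$ on $V$ are given. Put
$$P_x=1+p_{x,1}t+\dots+p_{x,n}t^n,\qquad K_x=\{f\in V[[t]] \mid P_xf\text{ is a polynomial of degree}<n\}.$$
If we view $f=\sum f_it^i$ as a sequence, then $K_x$ is the solution space of the recurrence
\begin{equation}\label{recurrence}
f_i+p_{x,1}f_{i-1}+\dots+p_{x,n}f_{i-n}=0\qquad(i\ge n).
\end{equation}
The terms $f_0,\dots,f_{n-1}$ of a solution are arbitrary and determine the others. Also, $K_x$ is stable under the shift $(f_0,f_1,\dots)\mapsto(f_1,f_2,\dots)$.

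\begin{prop}\label{rec}
The operators $p_{x,j}$ can be chosen so that, for every $x$:
\begin{enumerate}
\item $p_{x,j}w=(x,j)w$ whenever the word $(x,j)w$ is good;
\item $K_y\subset K_x$ for all $y<x$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct $P_x$ by induction on $\rk(x)$. As soon as $P_y$ has been constructed, we define a linear map $\sigma:V_y\to K_y$. For a good word $w=(y,k)w'$, let $\sigma(w)$ be the solution with $-w'$ in position $\rk(y)-k$ and $0$ in the other positions below $\rk(y)$. By (1) and \eqref{recurrence}, the term of $\sigma(w)$ in position $\rk(y)$ is $w$. We carry two more statements through the induction:
\begin{enumerate}
\setcounter{enumi}{2}
\item each $p_{x,j}$ takes values in $\bigoplus_{y\le x}V_y$;
\item $K_x=\sum_{y\le x}\sigma(V_y)$.
\end{enumerate}

Fix $x$ of rank $n$, and assume (1)--(4) for all $y<x$. Put
$$U=\bigoplus_{y<x}V_y,\qquad L=\sum_{y<x}K_y.$$
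The space $L$ is stable under the shift, and $L=\sigma(U)$ by (4). For a sequence $f$, let $\tau f=(f_0,\dots,f_{n-1})\in V^n$.

For $0\le i<n$, let $\epsilon_i:V\to V^n$ be the inclusion in position $i$. The vectors $\epsilon_i(w)$, with $w$ good, form a basis of $V^n$. Call $\epsilon_i(w)$ {\it bound} if $w\in V_y$ for some $y<x$ of rank $i$, and {\it free} otherwise. Thus $\epsilon_{n-j}(w)$ is free exactly when $(x,j)w$ is good. Let $N$ be the span of the free vectors. Each good word in $U$ occurs in exactly one bound vector, so we may identify $V^n/N$ with $U$.

\smallskip
\noindent{\bf Claim:} $\tau$ induces a bijection $L\to V^n/N$.

Take a good word $w\in V_y$, where $y<x$ has rank $m$, and consider the image of $\sigma(w)$ in $V^n/N=U$. By (3) and \eqref{recurrence}, a term in position $i>m$ lies in $\bigoplus_{z\le y}V_z$. These $z$ have rank less than $i$, so that term contributes nothing. Position $m$ contributes $w$. A position $i<m$ contributes only to spaces $V_z$ with $\rk(z)=i$. Hence the composite
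$$U\xrightarrow{\ \sigma\ }L\longrightarrow V^n/N=U$$
is unitriangular with respect to rank, and so is bijective. Since $\sigma$ maps $U$ onto $L$, the claim follows.

\smallskip
By the claim, $\tau$ is injective on $L$ and $V^n=N\oplus\tau(L)$. We may therefore define a linear map $\varphi:V^n\to V$ by
$$\varphi(\epsilon_{n-j}(w))=(x,j)w\quad\text{for $\epsilon_{n-j}(w)$ free},\qquad\varphi(\tau f)=-f_n\quad\text{for }f\in L.$$
Set $p_{x,j}=\varphi\epsilon_{n-j}$. The first formula is (1). The second says that each $f\in L$ satisfies \eqref{recurrence} for $i=n$. Applying this to the shifts of $f$ gives \eqref{recurrence} for all $i\ge n$, which is (2).

Next, $\varphi(N)\subset V_x$, and $f_n\in U$ for $f\in L$, by (3) and \eqref{recurrence} for the elements $y<x$. This gives (3). Finally, $\tau\sigma(V_x)=N$, so $\tau$ maps the subspace $L+\sigma(V_x)$ of $K_x$ onto $V^n$. As $\tau$ is injective on $K_x$, this subspace is all of $K_x$, which is (4).
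\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
Take the operators of \ref{rec} and put $P_*=1$. Each $P_y$ is invertible in $\End(V)[[t]]$. For every edge $e=x\to y$ there is an operator $\theta_e$ with
$$P_xP_y^{-1}=1+\theta_et.$$
This is clear if $y=*$. Otherwise let $m=\rk(y)$ and $v\in V$. The series $P_y^{-1}t^{m-1}v$ lies in $K_y$, hence in $K_x$. So $t^{m-1}P_xP_y^{-1}v$ has degree at most $m$, as required.

Let $e$ act on $V$ by $\theta_e$. If $\pi$ is a path from $b$ to $a$, then $P_\pi$ acts by a telescoping product equal to $P_bP_a^{-1}$, which depends only on the endpoints. Thus $V$ is a left $A$-module. Taking $a=*$ shows that $c(x,j)$ acts as $p_{x,j}$. By (1), for each good word $w$ the element $c(w)$ sends the empty word to $w$. These elements $c(w)$ are therefore linearly independent, and $\dim A'_q=\dim A_q$ is at least the number of good words of degree $q$. Together with \ref{merge}, this proves the theorem.
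\end{proof}

\section{Proof of Theorem \ref{intro1}}\label{secmain}

Let $B$ be the bar complex of $A'$ in positive degrees. Thus $B_p=(A'_+)^{\otimes p}$ for $p\ge1$, and
$$\partial[u_1|\cdots|u_p]=\sum_{i=1}^{p-1}(-1)^{i-1}[u_1|\cdots|u_iu_{i+1}|\cdots|u_p].$$
Its homology is $\Tor^{A'}_{p}(\F,\F)$ for $p\ge1$.

By \ref{basis}, $B$ has a basis of tensors $[w_1|\cdots|w_p]$ of nonempty good words. We regard such a tensor as a {\it barred word}: a nonempty word with a bar in every linked gap and in any subset of the other gaps. The differential deletes one bar at a time. Deleting a bar from an unlinked gap leaves the underlying word unchanged. Deleting a bar from a linked gap gives, by \ref{merge}, a barred word with fewer letters.

Let $C\subset B$ be the span of the barred words all of whose gaps are linked.

\begin{lemma}\label{small}
The space $C$ is a subcomplex of $B$. Its part of internal degree $q$ is the direct sum, over all $b$ with $\rk(b)\ge q$, of the reduced chain complexes of the $\Delta(\Gamma_{b,q})$, shifted up by $2$.
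\end{lemma}

\begin{proof}
A basis element of $C_p$ is a tensor $[(x_1,j_1)|\cdots|(x_p,j_p)]$ with $x_1>\dots>x_p$ and $j_i=d(x_i,x_{i+1})$ for $i<p$. It is determined by the chain and the internal degree $q$, because $j_p=q-d(x_1,x_p)$. With $b=x_1$, the condition $1\le j_p\le\rk(x_p)$ becomes
$$d(b,x_p)\le q-1\quad\text{and}\quad q\le\rk(b).$$
So, for given $b$ and $q\le\rk(b)$, these tensors correspond to the $(p-2)$-simplices $x_2>\dots>x_p$ of $\Delta(\Gamma_{b,q})$, the simplex being empty when $p=1$. By \ref{merge}, deleting the $i$th bar gives the tensor with the same $b$ and $q$ and with $x_{i+1}$ omitted. Hence $\partial$ is the simplicial boundary.
\end{proof}

\begin{lemma}\label{acyclic}
The complex $B/C$ is acyclic.
\end{lemma}

\begin{proof}
Filter $B/C$ by the number of letters. This filtration is finite in each internal degree, so it suffices to treat the associated graded complex. There the differential deletes bars only from unlinked gaps. The complex is thus a direct sum, with one summand for each underlying word that has an unlinked gap.

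Fix such a word, and let its first unlinked gap be the $g$th. All earlier gaps carry bars. Let $h$ insert a bar in gap $g$ with the sign $(-1)^{g-1}$, and let $h$ be zero if that bar is already present. Inserting this bar reverses the sign with which each later bar is deleted. Therefore $\partial h+h\partial=1$ on the summand.
\end{proof}

By \ref{acyclic}, the inclusion $C\to B$ is a quasi-isomorphism, and \ref{small} gives the formula for $\Tor$. The formula for $\Ext$ follows by taking duals in each internal degree. This proves Theorem \ref{intro1}.

\section{Proof of Theorem \ref{intro2}}

The full bar complex $\F\oplus B$ is a differential graded coalgebra under deconcatenation. The product on $\Ext_{A'}(\F,\F)$ is, up to the usual conventions of sign and order, the one induced by its graded dual. If all gaps of a word are linked, the same is true of each segment of the word. So $\F\oplus C$ is a subcoalgebra, and by \ref{acyclic} its inclusion induces an isomorphism of coalgebras on homology.

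The graded dual of $\F\oplus C$ has as a basis the words all of whose gaps are linked. The product of two such words is their concatenation if this is again such a word, and is $0$ otherwise. The differential is the derivation that sends a letter to the sum of the linked pairs that merge to it. This is the differential graded algebra of Theorem \ref{intro2}.

\end{document}
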